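# Regular Separability without Decidable Intersection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regular separability asks whether one given language has a regular superset that avoids a second one. For the usual infinite-state models, it is decidable exactly when emptiness of the intersection is, and Orlikowski and Zetzsche recently asked whether a general connection lies behind this. We show that the agreement fails, in both directions, for classical models.

Our main result is that one can decide whether the output language of a nondeterministic tree-walking transducer is regularly separable from the language of an integer VASS. The intersection problem for this pair is undecidable, already for two-way transducers on words. The reason for the gap is arithmetical: intersection asks for an integer solution of a polynomial system, whereas inseparability only asks for a solution modulo every number. The result does not extend from integer VASS to VASS, even with one counter.

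In the other direction, we show that for indexed languages and supports of weighted automata, intersection is decidable and regular separability is not.

## 1 Introduction

Two languages $K$ and $L$ are *regularly separable* if some regular language includes $K$ and avoids $L$. Such a separator is a finite-state proof of disjointness, and the *regular separability problem* asks whether one exists. The problem is undecidable for context-free languages [SW76, Hun82] and for one-counter automata [CL17]. It is decidable for well-structured transition systems under mild assumptions [CLM+18], for integer vector addition systems with states ($\mathbb Z$-VASS, or Parikh automata) [CCLP17a], and for general VASS [KM24].

**Separability and intersection.** Each of these results matches the status of the *intersection problem*, which asks whether $K\cap L=\emptyset$. Orlikowski and Zetzsche [OZ26] list this agreement as one of three remaining challenges in the area. They observe it across all natural classes of infinite-state systems, and ask whether it stems from a deeper connection, such as a reduction. They also add evidence for it, by proving that disjoint languages of alphabetically bidirected VASS are always regularly separable.

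The known exceptions leave this question open. Thinniyam and Zetzsche [TZ19] showed that either problem can be decidable without the other, but both of their examples use a class of automata designed for that purpose. Visibly pushdown languages have decidable intersection and undecidable separability [Kop16], but unlike the classes above they are not closed under rational transductions. To our knowledge, no pair of established models was known to have decidable separability and undecidable intersection.

**Tree-walking transducers.** A tree-walking transducer is a nondeterministic finite automaton that moves up and down an input tree and writes an output word [AU71, ERS80]. We call the set of its outputs on a regular set of trees a *tree-walking language*. This class contains the context-free and the multiple context-free languages [Wei92]. On inputs that are words, one obtains the output languages of two-way transducers, which are the checking stack languages [ERS80].

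Since a transducer may traverse the same part of its input any number of times, it can multiply. For this reason, intersection with a $\mathbb Z$-VASS is undecidable [Iba78, FGM19].

**Contributions.** Our *main result* is that regular separability of a tree-walking language from a $\mathbb Z$-VASS language is nevertheless decidable. We deduce an example of the same kind in which both inputs come from one class. We also show that the integer semantics is essential: separability from a fixed one-dimensional VASS is undecidable.

Our *second result* is a classical pair with the opposite behaviour, namely indexed languages [Aho68] and supports of weighted automata over $\mathbb Q$ [BR11].

| First language | Second language | Intersection | Regular separability |
|---|---|---|---|
| tree-walking | $\mathbb Z$-VASS | undecidable (known) | **decidable** (Theorem 4.1) |
| commutative closure of tree-walking | the same class | undecidable | **decidable** (Theorem 5.1) |
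| indexed | support | **decidable** (Theorem 7.1) | **undecidable** (Theorem 7.1) |

The four classes in the first and last row have been studied for decades, are closed under rational transductions, and have decidable emptiness. Thus, even among such classes, there is no general reduction between the two problems in either direction.

**Key insights.** We start from an idea of Czerwiński and Zetzsche [CZ20]. A finite automaton has two ways to see that a word has non-zero effect on integer counters. It can count modulo some number, or it can watch a direction in which the counters never drop far. In the second case, one counter can be eliminated. The task is therefore to decide whether the input language has words that defeat every modulus and every direction. Our procedure for this rests on three observations.

First, although more and more directions must be defeated, a bounded number of paths and cycles in the run of the transducer suffices. This follows from Doignon's integer version of Helly's theorem.

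Second, modulo $k$ the transducer behaves like a bidirected system, since taking a cycle $k-1$ times undoes it. As in [OZ26], cycles may thus have negative multiplicities. This lets us identify *neutral* pieces of input, whose $k$-th powers can be inserted without destroying any solution modulo $k$, however often the run crosses the place of insertion.

Third, neutral pieces yield a Chinese remainder theorem for input trees, so that each prime can be treated separately. For one prime, the number of relevant cycles is at most the number of counters. What remains is a single polynomial system that must be solvable in the $p$-adic integers for every $p$. This is decidable by a theorem of Ax.

**Structure of the paper.** Section 2 fixes notation, and Section 3 recalls why intersection is undecidable. Section 4 proves the main result, which Section 5 applies to commutative closures. Section 6 treats VASS, and Section 7 treats weighted automata. Some routine proofs are in the appendix.

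## 2 Preliminaries

**Basic notions.** We write $[a,b]$ for $\{a,\dots,b\}$, $\langle u,x\rangle$ for the scalar product, and $\|u\|$ for the maximum norm. The Parikh image $\Psi(w)$ of a word or tree counts the occurrences of each label. A *walk* in a directed graph may repeat vertices and edges. A *simple path* repeats no vertex and may be empty. A *simple cycle* is non-empty.

**Regular separability.** We write $K\mid L$ if $K$ and $L$ are regularly separable. Clearly, $K_1\cup K_2\mid L$ if and only if $K_1\mid L$ and $K_2\mid L$. For a rational transduction $T$, we have $K\mid TL$ if and only if $T^{-1}K\mid L$ [CZ20].

**Vector addition systems with states.** A $\mathbb Z$-VASS of dimension $n$ is a finite automaton whose transitions also carry vectors from $\mathbb Z^n$. It accepts the labels of those paths from the initial to the final state whose vectors sum to zero. A VASS additionally requires all prefix sums to be non-negative.

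For a morphism $\varphi\colon\Sigma^*\to\mathbb Z^n$, let $Z_\varphi=\varphi^{-1}(0)$. This is a $\mathbb Z$-VASS language. Conversely, taking the transitions as letters shows that every $\mathbb Z$-VASS language is effectively of the form $TZ_\varphi$.

**Trees and contexts.** Trees are finite and labelled by a ranked alphabet. A *context* is a tree in which one leaf is an unlabelled *hole*. We write $Ct$ and $CC'$ for the result of plugging a tree or a context into the hole of $C$. To *insert* $C$ at a node $v$ means to replace the subtree $t$ at $v$ by $Ct$.

We use two standard facts. Sets of trees definable in monadic second-order logic (MSO) are effectively regular [TW68]. Regular sets of trees or contexts have effectively semilinear Parikh images [Par66].

**Tree-walking transducers.** A tree-walking transducer with output alphabet $\Sigma$ has a finite set $Q$ of states, two distinct states $q_{\rm in},q_{\rm out}\in Q$, and a regular set of *admissible* trees. For each input letter $f$ of rank $r$, it has a set
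$$E_f\subseteq([0,r]\times Q)\times(\Sigma\cup\{\varepsilon\})\times([0,r]\times Q).$$

A tree $t$ determines a directed graph $G(t)$ whose vertices are the pairs $(v,q)$ of a node and a state. Let $v_0$ be a node with label $f$ and children $v_1,\dots,v_r$. For each $((i,q),x,(j,q'))\in E_f$, there is an $x$-labelled edge from $(v_i,q)$ to $(v_j,q')$, and we say that $v_0$ *owns* this edge. The *source* and *target* are the vertices $(\mathrm{root},q_{\rm in})$ and $(\mathrm{root},q_{\rm out})$.

The language of the transducer consists of the labels of all source–target walks in $G(t)$, for all admissible $t$. If all ranks are at most one, we speak of a *two-way transducer*. The next lemma is proved in Appendix A.

**Lemma 2.1.** *Tree-walking languages have decidable emptiness, include the context-free languages, and are effectively closed under concatenation and rational transductions.*

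**Two classical theorems.** We need one result from convex geometry and one from number theory. Here $\mathbb Z_p$ is the ring of $p$-adic integers.

**Theorem 2.2 (Doignon [Doi73]).** *If finitely many convex subsets of $\mathbb R^n$ have no common point in $\mathbb Z^n$, then already some $2^n$ or fewer of them have none.*

**Theorem 2.3 (Ax [Ax67, Ax68]; see also [DM23]).** *It is decidable whether a finite system of polynomials with integer coefficients has a common zero in $\mathbb Z_p$ for every prime $p$, or equivalently, a common zero modulo every $k\ge1$.*

## 3 The intersection problem

The following is a form of the known undecidability of emptiness for two-way automata with reversal-bounded counters [Iba78, FGM19]. We give the short proof because we reuse its construction.

**Proposition 3.1.** *It is undecidable whether the language of a two-way transducer intersects the language of a $\mathbb Z$-VASS.*

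*Proof.* With auxiliary variables, every system of Diophantine equations over $\mathbb N$ can be written as equations $z_i=x_iy_i$ for $i\in[1,r]$, in $3r$ distinct variables, together with linear equations in these variables. Let
$$L_r=\{(a_1^{x_1}b_1)^{y_1}c_1^{x_1}\cdots(a_r^{x_r}b_r)^{y_r}c_r^{x_r}\diamond\ \mid x_i,y_i\in\mathbb N\}.$$
A two-way transducer produces these words from the inputs $1^{x_1}\#\cdots1^{x_r}\#$ by sweeping repeatedly over each block. The letters $a_i,b_i,c_i$ occur $x_iy_i$, $y_i$ and $x_i$ times. Hence the linear equations can be written as $\varphi(w)=0$, where $\diamond$ carries the constant terms. Then $L_r\cap Z_\varphi\neq\emptyset$ if and only if the system is solvable, which is undecidable [Mat70]. ∎

## 4 Integer VASS

This section contains the main result.

**Theorem 4.1.** *Given a tree-walking language and a $\mathbb Z$-VASS language, it is decidable whether they are regularly separable.*

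Write the second language as $TZ_\varphi$ and apply $T^{-1}$ to the first. By Lemma 2.1, it then suffices to decide $L\mid Z_\varphi$ for a tree-walking language $L\subseteq\Sigma^*$ and a morphism $\varphi\colon\Sigma^*\to\mathbb Z^n$.

**Rich languages.** We call $\varphi(w)$ the *weight* of $w$, and $\langle u,\varphi(w)\rangle$ its *$u$-weight*. Edges and walks have the weights of their labels. Let $U_k$ be the set of non-zero $u\in\mathbb Z^n$ with $\|u\|\le k$. A word $w$ is *$k$-rich* if

1. $\varphi(w)\equiv0\pmod{k!}$, and
2. for every $u\in U_k$, some infix of $w$ has $u$-weight below $-k$.

A language is *rich* if it contains a $k$-rich word for every $k\ge1$. These notions, the next lemma, and the induction below are adapted from the basic separators of [CZ20]. The main work lies in Lemma 4.3.

**Lemma 4.2.** *A rich language is not regularly separable from $Z_\varphi$.*

**Lemma 4.3.** *Given a tree-walking language $L$ and $\varphi$, it is semi-decidable whether $L$ is rich.*

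We first derive the theorem from these lemmas.

*Proof of Theorem 4.1.* We use recursion on $n$. If $n=0$, then $Z_\varphi=\Sigma^*$, and we test $L$ for emptiness. Let $n\ge1$.

Let $B_{u,k}$ be the set of words all of whose infixes have $u$-weight at least $-k$. It is regular, since an automaton can store the least $u$-weight of a suffix of the word read so far. Let $B^0_{u,k}$ be the set of words in $B_{u,k}$ of $u$-weight zero. All prefixes of such words have $u$-weight in $[-k,k]$, so $B^0_{u,k}$ is regular too.

In particular, the $k$-rich words form a regular language, and we can test whether $L$ contains one. We run this test for $k=1,2,\dots$, in parallel with the procedure of Lemma 4.3. If $L$ is rich, we answer "inseparable", by Lemma 4.2. Otherwise, we find $k$ such that $L$ has no $k$-rich word. The language
$$R=\{w\mid\varphi(w)\not\equiv0 \bmod k!\}\ \cup\bigcup_{u\in U_k}\bigl(B_{u,k}\setminus B^0_{u,k}\bigr)$$
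is regular and disjoint from $Z_\varphi$. Moreover, $L$ is the union of $L\cap R$ and the tree-walking languages $L_u=L\cap B^0_{u,k}$ for $u\in U_k$. Hence $L\mid Z_\varphi$ if and only if $L_u\mid Z_\varphi$ for all $u\in U_k$.

Obtain $\varphi_u\colon\Sigma^*\to\mathbb Z^{n-1}$ from $\varphi$ by deleting a coordinate in which $u$ is non-zero. Then $Z_\varphi$ and $Z_{\varphi_u}$ agree on the regular superset $B^0_{u,k}$ of $L_u$. Thus $L_u\mid Z_\varphi$ if and only if $L_u\mid Z_{\varphi_u}$, which we decide recursively. ∎

*Proof of Lemma 4.2.* Consider a finite automaton that accepts a superset of a rich language. For each set $\Delta$ of its transitions, let $N_\Delta$ be the monoid generated by the weights of the simple cycles within $\Delta$. There are two cases.

- The cone generated by $N_\Delta$ is $\mathbb Q^n$. Then $g_\Delta\mathbb Z^n\subseteq N_\Delta$ for some $g_\Delta\ge1$.
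- Otherwise, by Farkas' lemma, some non-zero $u_\Delta\in\mathbb Z^n$ is non-negative on $N_\Delta$. Every walk within $\Delta$ decomposes into a simple path and simple cycles, so its $u_\Delta$-weight is at least $-c_\Delta$ for a constant $c_\Delta$.

Let $k$ exceed all $g_\Delta$, $\|u_\Delta\|$ and $c_\Delta$. Take an accepting run on a $k$-rich word $w$, and let $\Delta$ be its set of transitions. Richness excludes the second case. Hence $-\varphi(w)\in k!\,\mathbb Z^n\subseteq N_\Delta$. Adding the corresponding cycles to the run yields an accepted word in $Z_\varphi$. ∎

**Overview of the proof of Lemma 4.3.** Fix a transducer for $L$, and assume $n\ge1$, since for $n=0$ richness is non-emptiness. We first represent $k$-rich words by input trees with boundedly many marks. We then study the pumping of these trees modulo $k$. Finally, we define finite certificates, and show that they characterise richness and can be checked.

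**Marked trees.** Let $h=n2^{n+1}$ and $m=2h+1$. A *marked tree* is an admissible tree $t$ together with sets $H,X_1,\dots,X_m,Y_1,\dots,Y_m$ of edges of $G(t)$ such that:

1. $H$ is the set of edges of some source–target walk;
2. $X_1,\dots,X_m$ are simple paths in $H$, and their concatenation $\beta$ is a source–target walk;
3. each $Y_j$ is empty or a simple cycle in $H$.

We call the $X_i$ and $Y_j$ the *marks*. From now on, edges outside $H$ are ignored. We encode these sets in the labels, by letting each node record which of its edges belong to which set.

For a mark $M$ and a tree or context $C$ with such labels, $\varphi_M(C)$ is the total weight of the $M$-edges owned by nodes of $C$. It is a linear function of $\Psi(C)$.

**Flows.** Let $g$ assign an integer, possibly negative, to each edge. Its *excess* at a vertex is the inflow minus the outflow. We call $g$ a *unit flow* if its excess is $-1$ at the source, $1$ at the target, and $0$ elsewhere. Its weight is $\sum_e g(e)\varphi(e)$. A marked tree is *solvable modulo $k$* if it has a unit flow whose weight is $0$ modulo $k$.

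**Lemma 4.4.** *In a marked tree, $\beta$ visits every strongly connected component of $H$. The weights of unit flows form the set $\varphi(\beta)+\Lambda$, where $\Lambda$ is the group generated by the weights of the simple cycles in $H$.*

*Proof.* A walk with edge set $H$ never returns to a component it has left. So the components form a chain, with exactly one edge from each to the next and no other edges between components. This proves the first claim.

Adding integer multiples of cycles to $\beta$ gives unit flows. Conversely, the difference between a unit flow and $\beta$ has excess zero everywhere, so it vanishes on the edges between components. Every other edge lies on a simple cycle. Hence adding simple cycles makes the difference non-negative, and then it is a sum of simple cycles. ∎

**Boundedly many marks suffice.** The set $U_k$ grows with $k$, whereas $m$ does not. This is where Doignon's theorem enters.

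**Lemma 4.5.** *If $L$ contains a $k$-rich word, then there is a marked tree $t$ that is solvable modulo $k!$ and such that every $u\in U_k$ satisfies*
$$\langle u,\varphi_{X_i}(t)\rangle<-k/m\ \text{ for some } i,\qquad\text{or}\qquad\langle u,\varphi_{Y_j}(t)\rangle<0\ \text{ for some } j.$$

*Proof.* We first observe that if finitely many sets of the form $\{u\in\mathbb R^n\mid\langle u,x\rangle<c\}$ cover $U_k$, then at most $h$ of them do. Indeed, $U_k$ consists of the integer points of the $2n$ boxes $\{u\mid\|u\|\le k,\ \pm u_i\ge1\}$. Apply Theorem 2.2 to one box together with the complements of the covering sets. It shows that $2^n$ of the sets cover the integer points of this box.

Let $\pi$ be a source–target walk with a $k$-rich label in the graph of an admissible tree, and let $H$ be its edge set. Counting the edges of $\pi$ gives a unit flow of weight $0$ modulo $k!$.

By the observation, there are at most $h$ subwalks of $\pi$ such that for each $u\in U_k$, one of them has $u$-weight below $-k$. Cut $\pi$ at their endpoints into $m$ pieces, some possibly empty. For each $u\in U_k$, some piece has $u$-weight below $-k/m$. Erase simple cycles from the $i$-th piece until a simple path $X_i$ remains.

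Now for each $u\in U_k$, some $X_i$ has $u$-weight below $-k/m$, or some erased cycle has negative $u$-weight. By the observation again, at most $h\le m$ of the erased cycles are needed for this. We take these as the $Y_j$, and leave the remaining $Y_j$ empty. ∎

**An automaton for marked trees.** Let $g$ be a unit flow and $v$ a node. Define $\partial_vg\in\mathbb Z^Q$ as the excess of $g$ at the vertices $(v,q)$, counting only edges owned by nodes in the subtree at $v$. Let $\Phi(t,v)$ be the set of all $\partial_vg$, where $g$ ranges over the unit flows of $t$. This set depends only on how the vertices at $v$ are connected above and below $v$. That gives the following lemma, proved in Appendix B.

**Lemma 4.6.** *One can compute a nondeterministic tree automaton $\mathcal A$ that accepts exactly the marked trees, and for each state $\sigma$ a set $\Phi(\sigma)\subseteq\mathbb Z^Q$ given by linear equations, such that $\Phi(t,v)=\Phi(\sigma)$ whenever an accepting run on $t$ has state $\sigma$ at $v$.*

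From now on, a *run* is an accepting run of $\mathcal A$, viewed as a tree labelled by transitions. We apply all notions for marked trees to runs, and we assume that each state occurs in some run.

A *loop at $\sigma$* is a context, consistently labelled by transitions, with state $\sigma$ at its root and at its hole. The trivial context, consisting of the hole alone, counts as a loop. Loops are only ever inserted at nodes with the matching state, so inserting a loop into a run yields a run.

**Neutral loops.** For a non-trivial context $C$, define $R_C\subseteq\mathbb Z^Q\times\mathbb Z^Q$ as follows. We put $(y,z)\in R_C$ if some integer function on the edges of $C$ has excess $y$ at the vertices of the root, $-z$ at the vertices of the hole, and $0$ elsewhere. Such a function is a *witness* for $(y,z)$. For the trivial context, $R_C$ is the identity.

Each $R_C$ is a subgroup, and $R_{CC'}$ is the relational composition $R_CR_{C'}$. An integer vector is the excess of an integer edge function if and only if it sums to zero on every weakly connected component. Hence $R_C$ depends only on which vertices of the root and the hole are weakly connected in $C$. So the relations $R_C$ form a finite monoid.

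A loop $C$ at $\sigma$ is *neutral* if $(y,y)\in R_C$ for all $y\in\Phi(\sigma)$. If we insert a neutral loop at a node $v$ of a run, then every unit flow $g$ extends to a unit flow of the new run: on the new edges, use a witness for $(\partial_vg,\partial_vg)$.

**Lemma 4.7.**

1. *A loop $C$ with $R_CR_C=R_C$ is neutral. In particular, every loop has a neutral positive power.*
2. *Products of neutral loops at the same state are neutral. Inserting a neutral loop into a neutral loop yields a neutral loop.*
3. *If a run is solvable modulo $k$ and $C$ is neutral, then the run stays solvable modulo $k$ after inserting $C^k$.*

*Proof.* (1) Let $C$ be a non-trivial loop at $\sigma$, and let $y\in\Phi(\sigma)$. Insert $CC$ into some run, and let $v$ be the root of the second copy. Since $v$ has state $\sigma$, some unit flow $g$ has $\partial_vg=y$. Restricting $g$ to the two copies gives $x,z$ with $(x,y),(y,z)\in R_C$. By idempotence, $(x,z)\in R_C$. Since $R_C$ is a group,
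$$(y,y)=(x,y)-(x,z)+(y,z)\in R_C.$$
The second statement follows because every element of a finite monoid has an idempotent power.

(2) The claim on products is immediate. Let $C$ be neutral at $\sigma$, let $C''$ arise from $C$ by inserting a neutral loop $C'$, and let $y\in\Phi(\sigma)$. Take a run with a node $v$ in state $\sigma$ and a unit flow $g$ with $\partial_vg=y$. Insert $C$ at $v$ and extend the flow. Then insert $C'$ into this copy of $C$ and extend the flow again. The restriction of the resulting flow to $C''$ is a witness for $(y,y)$.

(3) Extend the flow using the same witness in all $k$ copies of $C$. The weight changes by $k$ times an integer vector. ∎

**Certificates.** Let $F$ be a set of transitions of $\mathcal A$. An *$F$-loop* is a loop that uses only transitions from $F$. For runs $s$ and $t$, we write $s\preceq_Ft$ if $t$ arises from $s$ by inserting one neutral $F$-loop, possibly trivial, at each node. By Lemma 4.7(2), this relation is transitive.

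Let $\mathcal K(s,F)=\{t\mid s\preceq_Ft\}$, and let $\mathcal L(s,F)$ be the set of all $F$-loops at states that occur in $s$. We call $(s,F)$ a *certificate* if the following two conditions hold.

- **(C1)** For every $k\ge1$, some run in $\mathcal K(s,F)$ is solvable modulo $k$.
- **(C2)** For every non-zero $u\in\mathbb Z^n$, at least one of the following holds:
  - (a) $\langle u,\varphi_M(C)\rangle<0$ for some mark $M$ and some $C\in\mathcal L(s,F)$;
  - (b) for some $j$, we have $\langle u,\varphi_{Y_j}(s)\rangle<0$, and $\langle u,\varphi_{Y_j}(C)\rangle=0$ for all $C\in\mathcal L(s,F)$.

Lemma 4.3 follows from Claims 4.8, 4.9 and 4.11 below, by enumerating all pairs $(s,F)$.

**Finding a certificate.**

**Claim 4.8.** *If $L$ is rich, then there is a certificate.*

*Proof.* For each $k$, let $t_k$ be a run on a marked tree given by Lemma 4.5. Restrict $k$ to an infinite set on which, for each transition, its number of occurrences in $t_k$ is either constant, or positive and tending to infinity. Let $F$ be the set of transitions of the second kind. In each $t_k$, *protect* all nodes labelled outside $F$, and one node for each label in $F$. The number $c$ of protected nodes does not depend on $k$.

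Every sufficiently large run with $c$ protected nodes contains a non-trivial neutral loop without protected nodes. Indeed, such a run has a long branch. The contexts between consecutive nodes of the branch are disjoint, so a long stretch of them is free of protected nodes. Many nodes on this stretch have the same state. Colour each pair of these nodes by the relation $R_C$ of the loop $C$ between them. By Ramsey's theorem there is a monochromatic triangle. Its colour is idempotent, so Lemma 4.7(1) applies.

These loops are $F$-loops. Deleting them repeatedly gives runs $s_k\preceq_Ft_k$ of bounded size that still contain every transition of $F$. Restricting $k$ further, we may assume that all $s_k$ are the same run $s$. Then $(s,F)$ satisfies (C1), since $t_k$ is solvable modulo $k!$.

For (C2), suppose that (a) fails for some $u\ne0$. Then $\langle u,\varphi_{X_i}(t_k)\rangle\ge\langle u,\varphi_{X_i}(s)\rangle$ for all $i$ and $k$. By Lemma 4.5, there is thus a $j$ with $\langle u,\varphi_{Y_j}(t_k)\rangle<0$ for infinitely many $k$.

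Call a vector of transition counts *balanced* if it uses each state equally often as a parent state and as a child state. Parikh images of loops are balanced. Conversely, every non-negative balanced integer vector is a sum of Parikh images of non-trivial loops (Appendix B).

Let $C\in\mathcal L(s,F)$ and $\ell\in\mathbb N$. For large $k$, the vector $\Psi(t_k)-\Psi(s)-\ell\,\Psi(C)$ is balanced, non-negative, and zero outside $F$. So it is a sum of Parikh images of non-trivial $F$-loops. These belong to $\mathcal L(s,F)$, because every transition of $F$ occurs in $s$. Since (a) fails, we obtain, for suitable $k$,
$$0>\langle u,\varphi_{Y_j}(t_k)\rangle\ge\langle u,\varphi_{Y_j}(s)\rangle+\ell\,\langle u,\varphi_{Y_j}(C)\rangle.$$
As $\ell$ is arbitrary, $\langle u,\varphi_{Y_j}(C)\rangle$ is not positive, and hence it is zero. This holds for all $C\in\mathcal L(s,F)$, so $\langle u,\varphi_{Y_j}(s)\rangle=\langle u,\varphi_{Y_j}(t_k)\rangle<0$. Thus (b) holds. ∎

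**Constructing rich words.**

**Claim 4.9.** *If there is a certificate $(s,F)$, then $L$ is rich.*

*Proof.* Fix $k$, let $\kappa=k!$, and choose $N>k(2|Q|+1)(\kappa^n+m)$. By (C1), some run in $\mathcal K(s,F)$ is solvable modulo $\kappa$.

For each $u\in U_k$ that satisfies (a), pick a corresponding mark $M_u$ and loop $C_u$. By Lemma 4.7(1), we may assume that $C_u$ is neutral. Insert $C_u^{N\kappa}$ into the run at a node that stems from $s$, and call this context the *zone* of $u$. Zones at the same node are placed one after another. The resulting run $t$ lies in $\mathcal K(s,F)$, and it is solvable modulo $\kappa$ by Lemma 4.7(3).

We now construct a walk in $t$ by attaching closed walks to $\beta$. Let $\gamma$ be a simple cycle in $H$. By Lemma 4.4, there are a walk $\rho$ from a vertex of $\beta$ to $\gamma$ and a walk $\rho'$ back to that vertex. The *detour* $\rho\gamma^\ell\rho'(\rho\rho')^{\kappa-1}$ has weight $\ell\varphi(\gamma)$ modulo $\kappa$.

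Again by Lemma 4.4, $-\varphi(\beta)$ lies in the subgroup of $(\mathbb Z/\kappa\mathbb Z)^n$ generated by the weights of simple cycles. It is therefore a sum of fewer than $\kappa^n$ such weights, since a shortest sum has distinct partial sums. Attach a detour with $\ell=1$ for each summand. Also attach a detour with $\ell=N\kappa$ for each non-empty $Y_j$. We obtain a source–target walk $\pi$ of weight $0$ modulo $\kappa$. The detours cut $\beta$ into at most $\kappa^n+m$ pieces.

It remains to find, for each $u\in U_k$, a subwalk of $\pi$ with $u$-weight below $-k$.

If $u$ satisfies (b), then the cycle $Y_j$ has the same negative $u$-weight in $t$ as in $s$. So the subwalk $Y_j^{N\kappa}$ has $u$-weight at most $-N$.

If $u$ satisfies (a), then the edges of $M_u$ in the zone of $u$ have total $u$-weight at most $-N$. Edges inside and outside the zone can only meet in the $2|Q|$ vertices of its root and its hole. Since $M_u$ is a simple path or cycle, its edges in the zone form at most $2|Q|+1$ subpaths. If $M_u$ is a cycle, each of them is a subwalk of its detour. If $M_u$ is a path, each of them is cut into at most $\kappa^n+m$ subwalks of $\pi$. By the choice of $N$, one of these subwalks has $u$-weight below $-k$. ∎

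**Separating the primes.** Condition (C1) is not yet a question about one polynomial system, because the number of cycles needed for a solution modulo $k$ can grow with the number of prime factors of $k$. The next lemma removes this obstacle.

**Lemma 4.10.** *Let $k_1,\dots,k_r$ be pairwise coprime. If for each $i$ some run $t_i\in\mathcal K(s,F)$ is solvable modulo $k_i$, then some run in $\mathcal K(s,F)$ is solvable modulo $k_1\cdots k_r$.*

*Proof.* Let $C_{i,v}$ be the neutral $F$-loop that is inserted at the node $v$ of $s$ to obtain $t_i$. Choose $e_i\ge1$ with $e_i\equiv1\pmod{k_i}$ and $e_i\equiv0\pmod{k_j}$ for $j\ne i$. Let $t$ arise from $s$ by inserting
$$C_{1,v}^{e_1}\cdots C_{r,v}^{e_r}$$
at each node $v$. Then $t\in\mathcal K(s,F)$ by Lemma 4.7(2).

For each $i$, the run $t$ also arises from $t_i$ by inserting $k_i$-th powers of neutral loops. By Lemma 4.7(3), $t$ has a unit flow $g_i$ of weight $0$ modulo $k_i$. Now $g_1+\sum_je_j(g_j-g_1)$ is a unit flow that is congruent to $g_i$ modulo $k_i$ for every $i$. Its weight is $0$ modulo $k_1\cdots k_r$. ∎

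**Checking a certificate.**

**Claim 4.11.** *It is decidable whether a pair $(s,F)$ is a certificate.*

*Proof.* The set $\mathcal L(s,F)$ is effectively regular. So for each mark $M$, the set $\{\varphi_M(C)\mid C\in\mathcal L(s,F)\}$ is effectively semilinear. A vector $u$ is negative somewhere on a linear set if and only if it is negative on its base or on one of its periods. It vanishes on a linear set if and only if it vanishes on the base and all periods. Thus (C2) is a sentence of Presburger arithmetic.

We turn to (C1). By Lemma 4.10, only moduli $p^e$ with $p$ prime need to be considered. Every generating set of a subgroup $A$ of $(\mathbb Z/p^e\mathbb Z)^n$ contains a generating set of size at most $n$. Indeed, $A/pA$ has dimension at most $n$. If $B$ is generated by those generators that form a chosen basis of $A/pA$, then $A=B+pA=B+p^eA=B$.

Let $S$ be the set of all tuples $(\varphi(\beta),c_1,\dots,c_n)$ that come from a run in $\mathcal K(s,F)$, where each $c_j$ is zero or the weight of a simple cycle in the set $H$ of that run. By Lemma 4.4, some run in $\mathcal K(s,F)$ is solvable modulo $p^e$ if and only if
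$$b+y_1c_1+\dots+y_nc_n\equiv0\pmod{p^e}\quad\text{for some }(b,c_1,\dots,c_n)\in S\text{ and }y\in\mathbb Z^n.$$

Whether a loop at a given state is neutral can be computed from the connectivity of its root and hole vertices, which is MSO-definable. Hence $\mathcal K(s,F)$ is effectively regular. It remains so when we mark $n$ further simple cycles, each possibly absent. Therefore $S$ is effectively semilinear.

Write $S$ as the union of the images of $\mathbb N^d$ under integer affine maps $(b_i,c_{i,1},\dots,c_{i,n})$ for $i\in[1,r]$, and put
$$P_i(x,y)=b_i(x)+y_1c_{i,1}(x)+\dots+y_nc_{i,n}(x).$$
Each $P_i$ is a vector of $n$ integer polynomials. Condition (C1) says that for every prime power $p^e$, some $P_i$ has a zero modulo $p^e$.

For fixed $p$, one index $i$ must then work for infinitely many $e$, and hence for all $e$. By compactness of $\mathbb Z_p$, (C1) is therefore equivalent to the statement that for every $p$, some $P_i$ has a zero in $\mathbb Z_p$. Since $\mathbb Z_p$ has no zero divisors, the union of the zero sets of $P_1,\dots,P_r$ is the common zero set of all products $f_1\cdots f_r$ in which $f_i$ is a component of $P_i$. So Theorem 2.3 decides (C1). ∎

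This completes the proof of Lemma 4.3, and with it the proof of Theorem 4.1.

## 5 Commutative closures

The *commutative closure* of a language $L$ is $\Psi^{-1}(\Psi(L))$. For VASS languages, separability of commutative closures was decided in [CCLP17b]. For tree-walking languages, it gives a single class on which our two problems differ.

**Theorem 5.1.** *For commutative closures of tree-walking languages, regular separability is decidable and intersection is undecidable.*

We first isolate the arithmetical content of Theorem 4.1.

**Lemma 5.2.** *Given a tree-walking language $L$ and a morphism $\varphi$ into $\mathbb Z^n$, it is decidable whether for every $k\ge1$, some $w\in L$ has $\varphi(w)\equiv0\pmod k$.*

*Proof.* For $i\in[1,n]$, take fresh letters $d_i$ and $\bar d_i$ whose weights are the $i$-th unit vector and its negative. By Lemma 2.1,
$$L'=L\cdot\{d_1^x\bar d_1^{\,x}\mid x\ge0\}\cdots\{d_n^x\bar d_n^{\,x}\mid x\ge0\}$$
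is a tree-walking language. If the condition holds, then $L'$ is rich, and thus inseparable from $Z_\varphi$. If it fails for some $k$, then counting modulo $k$ separates $L'$ from $Z_\varphi$. Now apply Theorem 4.1. ∎

For the language $L=L_r$ of Section 3, this proof displays the gap between the two problems. The language $L'$ intersects $Z_\varphi$ if and only if the given Diophantine system has a solution. It is inseparable from $Z_\varphi$ if and only if the system has a solution modulo every number. In particular, any algorithm for Theorem 4.1 also solves the problem of Theorem 2.3.

*Proof of Theorem 5.1.* The language $Z_\varphi$ is commutative and has a semilinear Parikh image, so it is effectively the commutative closure of a regular language. Hence the proof of Proposition 3.1 shows that intersection is undecidable.

Let $K,L\subseteq\Sigma^*$ be tree-walking languages. For $x,y\in\mathbb N^\Sigma$, write $x\sim_ky$ if in each coordinate, the two entries are equal, or are both at least $k$ and congruent modulo $k!$. By [CCLP17b], two commutative closures are regularly separable if and only if the Parikh images are separable by a recognisable set, that is, by a union of $\sim_k$-classes for some $k$. Each class has a regular preimage under $\Psi$. So we can test each $k$, and separability is semi-decidable.

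Suppose that for each $k$ there are $x\in\Psi(K)$ and $y\in\Psi(L)$ with $x\sim_ky$. Along a subsequence, each coordinate of $x$ is constant or tends to infinity. Hence inseparability is equivalent to the existence of $\Delta\subseteq\Sigma$ and $c\in\mathbb N^\Delta$ with the following property: for each $k$, there are $x\in\Psi(K)$ and $y\in\Psi(L)$ that agree with $c$ on $\Delta$, and whose other entries are at least $k$ and satisfy $x_a\equiv y_a\pmod{k!}$.

For fixed $\Delta$ and $c$, this property is decidable. Using rational transductions, restrict $K$ and $L$ to the words that agree with $c$, make their alphabets disjoint, and underline an arbitrary set of positions. Concatenate the two languages and an end marker. Let $x'_a$ and $y'_a$ count the underlined occurrences of $a$ in the two parts. The property says that the quantities
$$x_a-y_a,\qquad x'_a+1,\qquad y'_a+1\qquad(a\notin\Delta)$$
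can be made to vanish simultaneously modulo every $k$. This is an instance of Lemma 5.2. So inseparability is semi-decidable as well. ∎

## 6 VASS

Theorem 4.1 fails as soon as one counter has to stay non-negative. For $v\in\{a,\bar a\}^*$, let the *height* $\delta(v)$ be the number of $a$'s minus the number of $\bar a$'s. The Dyck language $D_1$ consists of the words of height zero whose prefixes have non-negative height. It is the language of a one-dimensional VASS.

**Theorem 6.1.** *It is undecidable whether the language of a two-way transducer is regularly separable from $D_1$.*

As in [Hun82, CL17, OZ26], the idea is that a finite automaton can follow a finite computation.

*Proof.* Let $\mathcal M$ be a deterministic two-counter machine with an accepting and a rejecting halting state, started with both counters at zero. No algorithm answers "yes" for all accepting machines and "no" for all rejecting ones.

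Write configurations as $q\,1^{x_1}2^{x_2}$. A sequence of configurations is admissible if it starts with the initial configuration, ends in the accepting state, and each control state is the one that $\mathcal M$ enters from the preceding configuration. This condition is regular.

The transducer processes the steps of the sequence in order. For each step and each counter, let $x$ be the new value that $\mathcal M$ prescribes, and let $y$ be the value written in the next configuration. Moving back and forth between the two configurations, the transducer outputs
$$a^x\bar a^ya^y\bar a^x\;a^y\bar a^xa^x\bar a^y.$$
If $x=y$, this word is in $D_1$ and its prefixes have height at most $x$. If $x\neq y$, it reaches height $-1$ without first exceeding $x$.

If $\mathcal M$ accepts, then the output language intersects $D_1$. Suppose $\mathcal M$ rejects, and let $B$ bound the counters in its computation. Every admissible input deviates from this computation, and the first deviation is in a counter value. So every output reaches height $-1$ without first exceeding $B$. The words with this property form a regular separator. ∎

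## 7 Weighted automata

We now turn to the opposite direction. A *weighted automaton* consists of a morphism $\mu\colon\Sigma^*\to\mathbb Q^{d\times d}$ and a linear form $\lambda$ on $\mathbb Q^{d\times d}$. It computes the function $w\mapsto\lambda(\mu(w))$, and its *support* is the set of words with non-zero value. Supports are closed under rational transductions (Appendix C).

**Theorem 7.1.** *For an indexed language and the support of a weighted automaton, intersection is decidable. Regular separability is undecidable, even if the weighted automaton is fixed and the languages are promised to be disjoint.*

**Indexed languages.** We present indexed languages by macro grammars. Each nonterminal $A$ has an arity $r$ and finitely many rules $A(x_1,\dots,x_r)\to\alpha$. Here $\alpha$ is built from letters, $\varepsilon$ and the variables, using concatenation and applications of nonterminals.

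Define maps $A^{(i)}$ from $r$-tuples of languages to languages. The map $A^{(0)}$ is constantly $\emptyset$. The map $A^{(i+1)}$ is the union of the right-hand sides for $A$, with each nonterminal $B$ read as $B^{(i)}$. The generated language is $\bigcup_iS^{(i)}$, for a start symbol $S$ of arity zero. These grammars are effectively equivalent to indexed grammars [Fis68, ES77].

**Intersection.** We use Hilbert's basis theorem in the manner of [BDSW17, SMK18].

*Proof of Theorem 7.1, first part.* Let $L$ be the generated language. It suffices to compute the linear span of $\mu(L)$ and to check whether $\lambda$ vanishes on it.

Interpret the grammar over the subspaces of $\mathbb R^{d\times d}$. A word $w$ denotes the span of $\mu(w)$, union becomes sum, and concatenation becomes the span of all products. This defines maps $\hat A^{(i)}$ on tuples of subspaces, which increase with $i$. Taking the span of the $\mu$-image commutes with union and concatenation. Hence the span of $\mu(L)$ is $\bigcup_i\hat S^{(i)}$.

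Describe each argument of $\hat A^{(i)}$ by $d^2$ spanning matrices, and collect their entries in a tuple $\xi$ of variables. By unfolding the definition, we compute finitely many matrices, with entries polynomial in $\xi$, that span $\hat A^{(i)}(\xi)$. So
$$V_{A,i}=\{(\xi,\ell)\mid\ell\text{ is a linear form that vanishes on }\hat A^{(i)}(\xi)\}$$
is a real algebraic set with computable equations. These sets decrease with $i$. By Hilbert's basis theorem, there is an $i$ with $V_{A,i}=V_{A,i+1}$ for all $A$. We can find it, because the first-order theory of the reals is decidable.

A subspace is determined by the linear forms that vanish on it. Thus $\hat A^{(i)}=\hat A^{(i+1)}$ for all $A$, so all later iterates agree too. The span of $\mu(L)$ is therefore $\hat S^{(i)}$. ∎

**Regular separability.** A *reset VASS* has finitely many states, and counters over $\mathbb N$ that start at zero. Each transition increments, decrements or resets one counter. It is undecidable whether the reachable counter values are bounded [DFS98]. This problem also underlies the example in [TZ19]. The idea of letting an indexed grammar print histories, so that matrices can annihilate illegal runs, is taken from Ait El Manssour et al. [ANSW25], who use it to show that Zariski closures are not computable.

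*Proof of Theorem 7.1, second part.* Consider words of the shape
$$u_1\#\cdots u_r\#\diamond v\diamond v'\qquad\text{with } r\ge0\text{ and }u_j,v,v'\in\{a,\bar a\}^*.$$
Let $K$ be the set of these words with $\delta(u_1)\cdots\delta(u_r)\,(\delta(v)-\delta(v'))\ne0$. The function $\delta$ is computed by a weighted automaton. By closure under linear combinations, Cauchy product and star [BR11], so is this expression. Hence $K$ is a support.

Given a reset VASS with $d$ counters, take a nonterminal $A_q$ of arity $d$ for each state $q$. The start rule is $S\to A_{q_0}(\varepsilon,\dots,\varepsilon)$, where $q_0$ is the initial state. A transition from $q$ to $q'$ on counter $i$ yields the rule
$$A_q(x_1,\dots,x_d)\to\begin{cases}A_{q'}(\dots,x_ia,\dots)&\text{for an increment,}\\ x_i\,\#\,A_{q'}(\dots,x_i\bar a,\dots)&\text{for a decrement,}\\ A_{q'}(\dots,\varepsilon,\dots)&\text{for a reset,}\end{cases}$$
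where only the $i$-th argument changes. For all $q$ and $i$, we add $A_q(x_1,\dots,x_d)\to\diamond\,x_i\diamond x_i$.

A derivation follows a path of the reset VASS, and the $i$-th argument lists the updates of counter $i$ since its last reset. The path is a legal run if and only if no printed block $u_j$ has height zero. All words of the generated language $L$ have $v=v'$, so $L\cap K=\emptyset$.

Suppose the counters are bounded by $B$. Call a word over $\{a,\bar a\}$ *small* if all its prefixes have height in $[0,B]$. Let $R$ contain the words of the above shape in which some $u_j$ is small and has height zero, or in which $v$ and $v'$ are small and have equal height. Then $R$ is regular and disjoint from $K$. An illegal path yields a word of the first kind, at its first illegal decrement. A legal path yields a word of the second kind. Hence $L\subseteq R$.

Suppose the counters are unbounded. Then legal runs yield infinitely many words $w_i\diamond v_i\diamond v_i\in L$ with pairwise different heights $\delta(v_i)$. A deterministic automaton for a superset of $L$ is in the same state after $w_i\diamond v_i\,\diamond$ and after $w_j\diamond v_j\,\diamond$, for some $i\neq j$. It therefore accepts $w_i\diamond v_i\diamond v_j\in K$.

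So $L\mid K$ if and only if the reset VASS is bounded. ∎

## 8 Conclusion

Regular separability and intersection are independent already on classical models, and the two examples show different causes. Separability can be easier because a finite automaton sees large numbers only through their residues, which turns Hilbert's tenth problem into its decidable local version. It can be harder because it contains a boundedness question that intersection does not. Any general explanation of the agreement in other settings needs hypotheses that exclude both effects.

Our algorithm combines two searches, and we give no complexity bound for it. We also leave open whether Theorem 4.1 extends to one-way stack automata or to pebble transducers. These models can force a separate traversal of the input for every position, which the finite monoid behind Lemma 4.7 does not capture.

## A Missing proofs of Section 2

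*Proof of Lemma 2.1.* Each node has boundedly many vertices and owns boundedly many edges. So sets of vertices and sets of edges of $G(t)$ can be coded by tuples of sets of nodes, and reachability within a set of edges is MSO-definable on $t$. In particular, the admissible trees that have a source–target walk form an effectively regular set. This decides emptiness.

A context-free language is obtained by traversing its derivation trees depth-first. For concatenation, put two inputs below a new binary root and run the two transducers one after the other.

For a rational transduction, take a finite transducer with one initial and one final state, whose edges read and write at most one letter each. Add its state to the state of the tree-walking transducer. An edge that outputs a letter is paired with each edge that reads this letter, and takes over the output of the latter. An edge without output leaves the new component unchanged. An edge of the finite transducer that reads nothing becomes a move that stays at the current node. ∎

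## B Missing proofs of Section 4

*Proof of Lemma 4.6.* A set $H$ is the edge set of a source–target walk if and only if the following hold within $H$:

- the source reaches the target;
- every edge is reachable from the source and reaches the target;
- of any two distinct edges, one is reachable from the other.

These conditions are clearly necessary. If they hold, reachability is a total preorder on $H$, and we can list the edges in this order and join consecutive ones by paths. Thus condition 1 on marked trees is MSO-definable. So are conditions 2 and 3.

Fix a marked tree $t$ and a node $v$. Call an edge *inner* if it is owned by a node in the subtree at $v$, and *outer* otherwise. View $y\in\mathbb Z^Q$ as a vector on the vertices $(v,q)$, extended by zero. Let $e$ be the excess vector of a unit flow. Then $y\in\Phi(t,v)$ if and only if $y$ is the excess of an integer function on the inner edges, and $e-y$ is the excess of an integer function on the outer edges. Equivalently, $y$ sums to zero on each weakly connected component of the inner edges, and $e-y$ does so for the outer edges.

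These linear equations are determined by two partitions. The first describes the inner connectivity of the vertices $(v,q)$. The second describes the outer connectivity of these vertices, the source and the target. Both partitions are MSO-definable properties of $(t,v)$. Hence the marked trees in which every node is annotated with its two partitions form an effectively regular set. We obtain $\mathcal A$ from an automaton for this set by guessing the annotation of each node and storing it in the state. ∎

**Balanced vectors.** We show that a non-negative balanced integer vector $x$ is a sum of Parikh images of non-trivial loops. Take $x(\theta)$ copies of each transition $\theta$. Since $x$ is balanced, there is a bijection that assigns to each child position of a copy some copy with the matching parent state. In the resulting finite graph, each copy has exactly one parent. So each connected component is a single cycle with trees attached. Cutting one edge of this cycle turns the component into a loop. ∎

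## C Missing proofs of Section 7

**Supports are closed under rational transductions.** Let $f$ be computed by a weighted automaton. Then so is the pointwise square $f^2$, by a tensor product. Let $T$ be given by a finite transducer whose edges read and write at most one letter each. For a rational $\eta>0$, put
$$f'(v)=\sum_\rho\eta^{|\rho|}f(w_\rho)^2,$$
where $\rho$ ranges over the accepting paths that write $v$, and $w_\rho$ is the word read by $\rho$.

In the product of the transducer with the automaton for $f^2$, let $E$ be the matrix of the edges that write nothing. For small $\eta$, the series $\sum_i(\eta E)^i$ converges absolutely to the rational matrix $(I-\eta E)^{-1}$. Eliminating these edges thus gives a weighted automaton for $f'$. All summands of $f'(v)$ are non-negative, so the support of $f'$ is the image of the support of $f$ under $T$. ∎
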